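\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\drm}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

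\title{A short proof of localization for alloy-type models\\
with sign-changing single-site potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the discrete alloy-type model
\[
 H_\omega=-\Delta+\lambda V_\omega,\qquad
 V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k u(x-k),
\]
on $\ell^2(\ZZ^d)$. The $\omega_k$ are independent with a common bounded,
compactly supported density, and the finitely supported function $u$ may take
both signs. Tautenhahn's thesis establishes exponential localization for large
$\lambda$ if $u$ is positive on the boundary of its support. Elgart, Shamis and
Sodin found a shorter argument which needs no sign condition.

We give a still shorter, self-contained proof, also without a sign condition.
It rests on two elementary lemmas. The first obtains the decoupling inequality
of the fractional moment method by comparing a rational function at two
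independent points. The second turns a bound at fixed energy into a bound for
all energies, using that two closed intervals can meet only if one contains an
endpoint of the other. No Wegner estimate, spectral averaging, finite volume
criterion or eigenfunction correlator is needed.
\end{abstract}

\section{Introduction}

Anderson \cite{Anderson} predicted that strong disorder confines an electron in
a solid to a bounded region. In spectral terms, the random Schr\"odinger
operator should have pure point spectrum with exponentially decaying
eigenfunctions. The classical tools for proving this in arbitrary dimension are
the multiscale analysis \cite{FS,vDK} and the fractional moment method
\cite{AM}. In their original form both exploit that the operator increases with
each random parameter. For an alloy-type model this fails as soon as the
single-site potential $u$ changes sign. The following results deal with such
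models on the lattice at large disorder.

\begin{itemize}
\item The thesis \cite{Tau}, based on \cite{ETV10,ETV11}, treats finitely
supported $u$ which are positive on the boundary of their support. Decay of
fractional moments is derived from an a priori bound, which combines monotone
and non-monotone spectral averaging, and from a finite volume criterion. To
deduce localization, the singular energies of a cube are shown to lie near its
eigenvalues, the eigenvalues of two cubes are separated by a Wegner estimate,
and the iteration over annuli of \cite{vDK} is carried out. Chulaevsky
\cite{Chu} streamlines this second part.

\item Kr\"uger \cite{Krueger} and Leonhardt, Peyerimhoff, Tautenhahn and
Veseli\'c \cite{LPTV} use multiscale analysis, and allow exponentially decaying
$u$.

\item The simplest earlier proof known to us is that of Elgart, Shamis and
Sodin \cite{ESS}, which covers every finitely supported $u$. They prove
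two-sided estimates for integrals of ratios of polynomials, deduce a reverse
H\"older inequality, and extend it to several variables by induction. This
gives a recursion for the fractional moments. Localization then follows from a
separate analysis of eigenfunction correlators, first in finite and then in
infinite volume. Tautenhahn and Veseli\'c \cite{TV} shorten the derivation of
the recursion, with the reverse H\"older inequality as the central estimate.
\end{itemize}

Our aim is to prove the localization theorem of \cite{Tau}, together with the
two theorems from which it is deduced there, using only the spectral theorem
and basic integration theory. We simplify both halves of the argument.

\begin{itemize}
\item For the decay of fractional moments we keep the recursion of
\cite{AM,ESS,TV}. What changes is the proof of the decoupling inequality behind
it. One pointwise bound and H\"older's inequality replace the two-sided
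estimates, the reverse H\"older inequality and the induction, see
Lemma~\ref{lemma:decoupling}.

\item For the passage to localization we use a different mechanism. The
singular energies of a cube are described by one polynomial inequality. Hence
two independent cubes need only be compared at the roots of their polynomials,
and there the fixed-energy bound applies, see Lemma~\ref{lemma:two_cubes}. One
application of the Borel--Cantelli lemma finishes the proof.
\end{itemize}

Section~\ref{sec:model} contains the model and the statements. The two halves
of the proof are given in Sections~\ref{sec:decay} and~\ref{sec:loc}.
Appendix~\ref{sec:appendix}, which the main results do not use, shows that the
same arguments yield dynamical localization and apply to the more general
distributions of \cite{ESS} in the fractional moment bound.

\section{Discrete alloy-type model and main results}\label{sec:model}

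\subsection{The discrete alloy-type model}

Let $d\geq1$, $R>0$, and let $\nu$ be a probability measure on $[-R,R]$. We
equip $\Omega=[-R,R]^{\ZZ^d}$ with the product measure
$\PP=\nu^{\otimes\ZZ^d}$ and write $\EE$ for the expectation. Given $\lambda>0$
and a non-zero \emph{single-site potential} $u:\ZZ^d\to\RR$, define
$H_\omega=-\Delta+\lambda V_\omega$ on $\ell^2(\ZZ^d)$ by
\[
 (H_\omega\psi)(x)=-\sum_{|x'-x|_1=1}\psi(x')+\lambda V_\omega(x)\psi(x),
 \qquad V_\omega(x)=\sum_{k\in\ZZ^d}\omega_k u(x-k).
\]
Translating $u$ does not alter the law of $V_\omega$, so we take
$0\in\Theta:=\supp u$. Each result below uses one of two hypotheses.

\begin{assumption}\label{ass:finite}
The set $\Theta$ is finite. We put $n=|\Theta|$.
\end{assumption}

\begin{assumption}\label{ass:density}
Assumption~\ref{ass:finite} holds and $\nu$ has a density
$\rho\in L^\infty(\RR)$.
\end{assumption}

For $\Gamma\subset\ZZ^d$ let $H_\Gamma$ be the operator on $\ell^2(\Gamma)$
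obtained by restricting the matrix of $H_\omega$ to $\Gamma\times\Gamma$. For
$z\notin\sigma(H_\Gamma)$ we set $G_\Gamma(z)=(H_\Gamma-z)^{-1}$ and
$G_\Gamma(z;x,y)=\langle\delta_x,G_\Gamma(z)\delta_y\rangle$. Cubes are denoted
by $\Lambda_{L,k}=\{v\in\ZZ^d:|v-k|_\infty\leq L\}$, $L\in\NN$, and
$\Lambda_L=\Lambda_{L,0}$. The sets $\partial^{\rm i}\Lambda\subset\Lambda$ and
$\partial^{\rm o}\Lambda\subset\ZZ^d\setminus\Lambda$ consist of the inner and
outer endpoints of the edges leaving $\Lambda$. Diameters refer to
$|\cdot|_\infty$.

\begin{definition}
The operator $H_\omega$ exhibits \emph{exponential localization in} an interval
$I$ if the range of the spectral projection $\chi_I(H_\omega)$ is spanned by
eigenfunctions, and every eigenfunction with eigenvalue in $I$ decays
exponentially. For $I=\RR$ we omit the interval.
\end{definition}

For open $I$, and in particular for $I=\RR$, the first condition is equivalent
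to $\sigma_{\rm c}(H_\omega)\cap I=\emptyset$.

\subsection{Main results}

We begin with the estimate on the Green function.

\begin{theorem}[Fractional moment decay]\label{theorem:decay}
Suppose that Assumption~\ref{ass:density} holds and $s\in(0,1/n)$. Let
$c=c(\rho,u,s)$ be the constant in Eq.~\eqref{eq:c}. If $\lambda^s\geq4dc$,
then
\[
 \EE\bigl(|G_\Gamma(z;x,y)|^s\bigr)\leq
 \frac{2c}{\lambda^s}\Bigl(\frac{2dc}{\lambda^s}\Bigr)^{|x-y|_1}
\]
for every $\Gamma\subset\ZZ^d$, $z\in\CC\setminus\RR$ and $x,y\in\Gamma$.
\end{theorem}

The second theorem needs neither large disorder nor any regularity of $\nu$.

\begin{theorem}[Fractional moment decay implies localization]
\label{theorem:criterion}
Suppose that Assumption~\ref{ass:finite} holds, and let $I\subset\RR$ be an
interval. Suppose further that there are $s\in(0,1)$ and $C,\mu>0$ such that
\begin{equation}\label{eq:hypothesis}
 \EE\bigl(|G_\Lambda(E+\ii\epsilon;x,y)|^s\bigr)\leq C\euler^{-\mu|x-y|_\infty}
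\end{equation}
whenever $\Lambda$ is a cube, $x,y\in\Lambda$, $E\in I$ and $0<\epsilon\leq1$.
Then $H_\omega$ almost surely exhibits exponential localization in $I$.
\end{theorem}

The main theorem is the combination of these two.

\begin{theorem}[Exponential localization]\label{theorem:localization}
Under Assumption~\ref{ass:density} there is $\lambda_0=\lambda_0(d,\rho,u)$
such that, for each $\lambda\geq\lambda_0$, the operator $H_\omega$ almost
surely exhibits exponential localization.
\end{theorem}

\begin{remark}
These statements cover Theorems~2.3, 2.4 and~2.6 of \cite{Tau}. There the first
and third require in addition that $u>0$ on $\partial^{\rm i}\Theta$, and the
exponent in the first is less than $1/(6n)$. The removal of the sign condition
and the range $s<1/n$ are due to \cite{ESS}, so our contribution lies in the
proofs. The finite volume criterion of \cite{Tau} is bypassed, and the separate
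Wegner estimates of that work are not considered here.
\end{remark}

\section{Exponential decay of fractional moments; proof of
Theorem~\ref{theorem:decay}}\label{sec:decay}

In this section we prove a decoupling inequality for rational functions and
apply it to the Green function, viewed as a function of one coupling constant.
Assumption~\ref{ass:density} is in force and $s\in(0,1/n)$. Splitting the
integral at $|t-\re b|=1$ shows that
\begin{equation}\label{eq:basic}
 \int|t-b|^{-r}\,\nu(\drm t)\leq C_r:=1+\frac{2\|\rho\|_\infty}{1-r},
 \qquad b\in\CC,\quad r\in(0,1).
\end{equation}
We set
\begin{equation}\label{eq:c}
 K=1+(2R)^{ns}C_{ns}\qquad\text{and}\qquad c=C_sK^2|u(0)|^{-s}.
\end{equation}

\begin{lemma}[Decoupling]\label{lemma:decoupling}
Let $f=p/q$, where $p$ and $q\neq0$ are complex polynomials of degree at most
$n$. Then for every $a\in\CC$
\[
 \int|f|^s\,\drm\nu\leq C_sK^2\int|t-a|^s|f(t)|^s\,\nu(\drm t).
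\]
\end{lemma}

\begin{proof}
We may assume $p\neq0$. Let $a_i$ and $b_j$ be the roots of $p$ and $q$, listed
with multiplicity. For $t,t'\in[-R,R]$ different from these roots, the triangle
inequality gives
\begin{equation}\label{eq:two_points}
 \frac{|f(t)|}{|f(t')|}
 =\prod_i\frac{|t-a_i|}{|t'-a_i|}\prod_j\frac{|t'-b_j|}{|t-b_j|}
 \leq\prod_i\Bigl(1+\frac{2R}{|t'-a_i|}\Bigr)
     \prod_j\Bigl(1+\frac{2R}{|t-b_j|}\Bigr).
\end{equation}
Take the power $s$ and integrate in $t$ and $t'$. Each product on the right
depends on one variable and has at most $n$ factors. By H\"older's inequality
and Ineq.~\eqref{eq:basic} it contributes at most
$\sup_b\int(1+2R/|t-b|)^{ns}\nu(\drm t)\leq K$. Thus
\begin{equation}\label{eq:A2}
 \int|f|^s\,\drm\nu\,\int|f|^{-s}\,\drm\nu\leq K^2 .
\end{equation}
The functions $|f(t)|^{-s}$, $|t-a|^{-s}$ and $|t-a|^s|f(t)|^s$ have product
one almost everywhere. H\"older's inequality for their cube roots yields
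\[
 1\leq\int|f|^{-s}\,\drm\nu\,\int|t-a|^{-s}\,\nu(\drm t)\,
      \int|t-a|^s|f(t)|^s\,\nu(\drm t).
\]
Multiply by $\int|f|^s\drm\nu$ and use Ineqs.~\eqref{eq:A2}
and~\eqref{eq:basic}.
\end{proof}

\begin{remark}
Decoupling inequalities originate in \cite{AM}. Up to the constant,
Lemma~\ref{lemma:decoupling} also follows from \cite[Proposition~3.1]{ESS}.
Inequality~\eqref{eq:A2} is a condition of Muckenhoupt type. For polynomials
and Lebesgue measure such conditions are classical, see \cite{RS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:decay}]
Fix $\Gamma$, $z$ and $y$, and let $\phi=G_\Gamma(z)\delta_y$. For
$x\in\Gamma$ the equation $(H_\Gamma-z)\phi=\delta_y$ reads
\begin{equation}\label{eq:site}
 (\lambda V_\omega(x)-z)\phi(x)
 =\delta_y(x)+\sum_{x'\in\Gamma:\,|x'-x|_1=1}\phi(x').
\end{equation}
Freeze all coupling constants except $t=\omega_x$. Then
$\lambda V_\omega(x)-z=\lambda u(0)(t-a)$ with $a\in\CC$ independent of $t$.
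Moreover $H_\Gamma=H^0+t\lambda u(\cdot-x)$, where $H^0$ is self-adjoint and
independent of $t$. Put $G^0=(H^0-z)^{-1}$ and $S=(x+\Theta)\cap\Gamma$, and
note that $x\in S$. Applying $G^0$ to $(H_\Gamma-z)\phi=\delta_y$ gives
\[
 \phi(v)+t\lambda\sum_{w\in S}G^0(v,w)u(w-x)\phi(w)=G^0(v,y),\qquad v\in S .
\]
This is a linear system in at most $n$ unknowns. Its determinant $q(t)$ is a
polynomial of degree at most $n$ with $q(0)=1$. By Cramer's rule there is a
polynomial $p$ of degree at most $n$ with $\phi(x)=p(t)/q(t)$ whenever
$q(t)\neq0$.

We apply Lemma~\ref{lemma:decoupling} to this function, insert
Eq.~\eqref{eq:site} and average over the frozen variables. Since
$r\mapsto r^s$ is subadditive, $g(x)=\EE(|\phi(x)|^s)$ satisfies
\[
 g(x)\leq\kappa\Bigl(\delta_y(x)+\sum_{x'\in\Gamma:\,|x'-x|_1=1}g(x')\Bigr),
 \qquad \kappa:=c\lambda^{-s}\leq\frac1{4d}.
\]
Let $M_j=\sup\{g(x):x\in\Gamma,\ |x-y|_1\geq j\}$, with $\sup\emptyset=0$. Then
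$M_0\leq\kappa+M_0/2$ and $M_j\leq2d\kappa M_{j-1}$ for $j\geq1$. As
$M_0\leq|\im z|^{-s}$ is finite, we obtain $M_j\leq2\kappa(2d\kappa)^j$ for all
$j\geq0$, which is the assertion.
\end{proof}

\section{Exponential localization; proof of Theorems~\ref{theorem:criterion}
and~\ref{theorem:localization}}\label{sec:loc}

The eigenvalues of $H_\omega$ are random, whereas Ineq.~\eqref{eq:hypothesis}
concerns a fixed energy. In this section we bridge this gap by counting the
roots of a polynomial. Only Assumption~\ref{ass:finite} is used.

For $m>0$ and $E\in\RR$ we call a cube $\Lambda=\Lambda_{L,k}$
\emph{$(m,E)$-regular} if
\[
 E\notin\sigma(H_\Lambda)\qquad\text{and}\qquad
 \sum_{w\in\partial^{\rm i}\Lambda}|G_\Lambda(E;k,w)|^2<\euler^{-2mL},
\]
and \emph{$(m,E)$-singular} otherwise.

\begin{lemma}[From one energy to all energies]\label{lemma:two_cubes}
Let $I$ be a compact interval, $m>0$, $L\in\NN$ and
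$|x-y|_\infty>2L+\diam\Theta$. Suppose that for every $E\in I$ each of the
cubes $\Lambda_{L,x}$ and $\Lambda_{L,y}$ is $(m,E)$-singular with probability
at most $\eta$. Then
\[
 \PP\bigl(\exists\,E\in I:\ \Lambda_{L,x}\text{ and }\Lambda_{L,y}
 \text{ are both $(m,E)$-singular}\bigr)\leq(4|\Lambda_L|+1)\,\eta .
\]
\end{lemma}

\begin{proof}
Let $k\in\{x,y\}$ and $\Lambda=\Lambda_{L,k}$. By Cramer's rule
$G_\Lambda(E;k,w)=N_w(E)/D(E)$, where $D(E)=\det(H_\Lambda-E)$ and the cofactor
$N_w$ is a real polynomial of degree less than $|\Lambda_L|$. The real
polynomial
\[
 P_k(E)=\sum_{w\in\partial^{\rm i}\Lambda}N_w(E)^2-\euler^{-2mL}D(E)^2
\]
has degree exactly $2|\Lambda_L|$, and $\Lambda$ is $(m,E)$-singular if and
only if $P_k(E)\geq0$. This equivalence includes the case $D(E)=0$.

Suppose that the compact set $\{E\in I:P_x(E)\geq0,\ P_y(E)\geq0\}$ is not
empty. Its smallest element is $\min I$ or a root of $P_x$ or $P_y$, for
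otherwise the set would contain points slightly further to the left. Hence one
of the following events occurs:
\begin{enumerate}
\item[(i)] $P_y(\min I)\geq0$;
\item[(ii)] $P_y(E)\geq0$ for some root $E\in I$ of $P_x$;
\item[(iii)] $P_x(E)\geq0$ for some root $E\in I$ of $P_y$.
\end{enumerate}
These events, like the one in the statement, are closed subsets of $\Omega$,
because $I$ is compact and $P_k(E)$ is continuous in $(\omega,E)$. Event (i)
has probability at most $\eta$. The polynomial $P_k$ depends only on the
$\omega_j$ with $j\in\Lambda_{L,k}-\Theta$, and these index sets are disjoint
for $k=x$ and $k=y$. Once the variables belonging to $x$ are frozen, the roots
of $P_x$ in $I$ are at most $2|\Lambda_L|$ fixed energies, while the law of
$P_y$ is unchanged. By Fubini's theorem, (ii) has probability at most
$2|\Lambda_L|\eta$. The same holds for (iii).
\end{proof}

\begin{remark}
Two-cube estimates of this form, and the freezing of one cube, come from the
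multiscale analysis \cite{vDK}, where a Wegner estimate is applied at the
eigenvalues of the frozen cube. In one dimension, Jitomirskaya and Zhu
\cite{JZ} apply a fixed-energy large deviation bound at such eigenvalues. It is
also a familiar fact that the singular energies form polynomially many
intervals, compare \cite{BG,Chu}. The point of Lemma~\ref{lemma:two_cubes} is
to test at the endpoints of these intervals, so that their lengths and their
distance from the spectrum become irrelevant. We are not aware of an earlier
use of this observation.
\end{remark}

A \emph{generalized eigenfunction} with energy $E$ is a non-zero, polynomially
bounded function $\psi:\ZZ^d\to\CC$ which solves $H_\omega\psi=E\psi$
pointwise. The next lemma is classical \cite{Berezanskii,Simon}. We include its
short proof.

\begin{lemma}\label{lemma:generalized}
Fix $\omega\in\Omega$ and $x\in\ZZ^d$, and let $\tau_x$ be the spectral measure
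of $H_\omega$ for the vector $\delta_x$. For $\tau_x$-almost every $E$ there is
a generalized eigenfunction $\psi_E$ with energy $E$.
\end{lemma}

\begin{proof}
We have $|\langle\delta_y,f(H_\omega)\delta_x\rangle|\leq\|f\|_{L^2(\tau_x)}$.
Thus for each $y$ the Riesz representation theorem provides a function
$E\mapsto\psi_E(y)$ such that, for all $f\in L^2(\tau_x)$,
\begin{equation}\label{eq:riesz}
 \langle\delta_y,f(H_\omega)\delta_x\rangle=\int f(E)\psi_E(y)\,\tau_x(\drm E),
 \qquad \int|\psi_E(y)|^2\,\tau_x(\drm E)\leq1 .
\end{equation}
The choice $y=x$ shows that $\psi_E(x)=1$ almost everywhere. The identity
$\langle H_\omega\delta_y,f(H_\omega)\delta_x\rangle
=\langle\delta_y,H_\omega f(H_\omega)\delta_x\rangle$ shows that
$(H_\omega\psi_E)(y)=E\psi_E(y)$ almost everywhere. Finally,
$\sum_y(1+|y|_\infty)^{-d-1}|\psi_E(y)|^2$ is integrable, and hence finite
almost everywhere.
\end{proof}

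\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Every interval is a countable union of compact ones, so we may assume that $I$
is compact. Put $m=\mu/2$.

\emph{Step 1: one energy.} Fix $E\in I$ and $\Lambda=\Lambda_{L,k}$. By
Ineq.~\eqref{eq:hypothesis}, $\EE(|\Tr G_\Lambda(E+\ii\epsilon)|^s)\leq
C|\Lambda|$, whereas $|\Tr G_\Lambda(E+\ii\epsilon)|\geq1/\epsilon$ if
$E\in\sigma(H_\Lambda)$. Letting $\epsilon\to0$, we see that
$E\notin\sigma(H_\Lambda)$ almost surely. Fatou's lemma now extends
Ineq.~\eqref{eq:hypothesis} to $\epsilon=0$. By Markov's inequality and the
subadditivity of $r\mapsto r^{s/2}$,
\[
 \PP\bigl(\Lambda\text{ is $(m,E)$-singular}\bigr)
 \leq\euler^{smL}\sum_{w\in\partial^{\rm i}\Lambda}
      \EE\bigl(|G_\Lambda(E;k,w)|^s\bigr)
 \leq C|\Lambda_L|\euler^{-mL}.
\]

\emph{Step 2: all energies.} For $x,y\in\ZZ^d$ with
$L:=\lfloor|x-y|_\infty/3\rfloor>\diam\Theta$, let $B_{x,y}$ be the event that
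$\Lambda_{L,x}$ and $\Lambda_{L,y}$ are both $(m,E)$-singular for some
$E\in I$. Lemma~\ref{lemma:two_cubes} gives
\begin{equation}\label{eq:bad}
 \PP(B_{x,y})\leq5C|\Lambda_L|^2\euler^{-mL},
\end{equation}
which is summable in $y$. By the Borel--Cantelli lemma, almost every $\omega$
has the property that, for each $x$, it belongs to $B_{x,y}$ for only finitely
many $y$. We fix such an $\omega$.

\emph{Step 3: eigenfunctions.} Let $\psi$ be a generalized eigenfunction with
energy $E\in I$, and choose $x$ with $\psi(x)\neq0$. For a cube $\Lambda$, the
value of $(H_\Lambda-E)(\psi|_\Lambda)$ at $w\in\Lambda$ is the sum of $\psi$
over the neighbors of $w$ outside $\Lambda$. Each point of
$\partial^{\rm o}\Lambda$ has exactly one neighbor in $\Lambda$. Applying
$G_\Lambda(E)$, we find
\begin{equation}\label{eq:poisson}
 |\psi(k)|\leq\euler^{-mL}\sum_{v\in\partial^{\rm o}\Lambda_{L,k}}|\psi(v)|
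 \qquad\text{if $\Lambda_{L,k}$ is $(m,E)$-regular.}
\end{equation}
For all but finitely many $y$, and with $L$ as in Step~2, this applies to $k=x$
or to $k=y$. In both cases the sum is bounded by a polynomial in
$|x-y|_\infty$. Since $L\geq|x-y|_\infty/3-1$, it follows that
\[
 \min\{|\psi(x)|,|\psi(y)|\}\leq\euler^{-m|x-y|_\infty/4}
\]
for all $y$ far enough from $x$. The right hand side eventually drops below
$|\psi(x)|$, and from then on it bounds $|\psi(y)|$. So $\psi$ decays
exponentially, and $E$ is an eigenvalue.

This applies in particular to every eigenfunction with eigenvalue in $I$.
Moreover, if $\mathcal{E}$ denotes the countable set of eigenvalues, then
Lemma~\ref{lemma:generalized} gives $\tau_x(I\setminus\mathcal{E})=0$ for all
$x$. Hence $\chi_I(H_\omega)=\chi_{I\cap\mathcal{E}}(H_\omega)$, and the range
of this projection is spanned by eigenfunctions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:localization}]
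Take $s=1/(2n)$ and $\lambda_0=(4dc)^{2n}$. For $\lambda\geq\lambda_0$,
Theorem~\ref{theorem:decay} gives Ineq.~\eqref{eq:hypothesis} with $I=\RR$,
$C=1$ and $\mu=\ln2$. Now apply Theorem~\ref{theorem:criterion}.
\end{proof}

\appendix
\section{Dynamical localization and more general distributions}
\label{sec:appendix}

For alloy-type models, \cite{ESS} also bounds the time evolution and admits
unbounded coupling constants. We record what the above arguments give in these
two directions. The splitting of the energy interval in the next proof is an
idea of Germinet and Klein \cite{GK}, see also \cite{Chu}.

\begin{proposition}[Dynamical localization]
Let the hypotheses of Theorem~\ref{theorem:criterion} hold for a compact
interval $I$. Then there is a constant $C'$ such that for all $x,y\in\ZZ^d$
\[
 \EE\Bigl(\sup_{t\in\RR}\bigl|\langle\delta_y,
 \euler^{-\ii tH_\omega}\chi_I(H_\omega)\delta_x\rangle\bigr|\Bigr)
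 \leq C'\euler^{-\mu|x-y|_\infty/8}.
\]
\end{proposition}

\begin{proof}
Take $m$, $L$ and $B_{x,y}$ as above. The supremum is at most one, so we may
assume $L>\diam\Theta$. It is also at most $Q(I)$, where $Q$ is the total
variation of the measure
$J\mapsto\langle\delta_y,\chi_J(H_\omega)\delta_x\rangle$. Let $J_k$ be the set
of $E\in I$ for which $\Lambda_{L,k}$ is $(m,E)$-regular. By \eqref{eq:riesz}
and \eqref{eq:poisson},
\[
 Q(J_y)=\int_{J_y}|\psi_E(y)|\,\tau_x(\drm E)
 \leq|\partial^{\rm o}\Lambda_L|\,\euler^{-mL}.
\]
As $Q$ is symmetric in $x$ and $y$, the same bound holds for $Q(J_x)$. Outside
$B_{x,y}$ we have $I=J_x\cup J_y$. The expectation is therefore at most
$2|\partial^{\rm o}\Lambda_L|\euler^{-mL}+\PP(B_{x,y})$, and
Ineq.~\eqref{eq:bad} completes the proof.
\end{proof}

In the setting of Theorem~\ref{theorem:localization} one can choose $I$ to
contain the spectrum of every $H_\omega$, so that the projection disappears.

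\begin{remark}[More general distributions]
Let $\nu$ be a probability measure on $\RR$ with a finite moment of order
$\beta>0$ and with $\nu(J)\leq\mathrm{const}\,|J|^\alpha$ for all intervals
$J$, where $\alpha\in(0,1]$. Then Ineq.~\eqref{eq:basic} holds for $r<\alpha$
with some finite $C_r$. In Ineq.~\eqref{eq:two_points} we now use
\[
 \frac{|t-b|}{|t'-b|}\leq(1+|t|)(1+|t'|)\bigl(1+|t'-b|^{-1}\bigr).
\]
This proves Lemma~\ref{lemma:decoupling} with
$K=\sup_b\int(1+|t|)^{2ns}(1+|t-b|^{-1})^{ns}\nu(\drm t)$. By H\"older's
inequality $K$ is finite if $ns(2/\beta+1/\alpha)<1$, which is the range of
exponents obtained in \cite{ESS}. The operator $H_\Gamma$ is self-adjoint on
the domain of the potential, and for these $s$ the proof of
Theorem~\ref{theorem:decay} applies without change.
\end{remark}

\end{document}
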